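\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{as}{Assumption}

\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\gl}{\underline{\gamma}}
\newcommand{\gh}{\bar{\gamma}}
\newcommand{\ml}{\underline{m}}
\newcommand{\mh}{\bar{m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\med}{med}

\title{Competitive Sequential Screening\\ without Market Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hotelling duopoly of Ball, Kattwinkel, and Knoepfle (2026), in which firms sell option contracts to a consumer who is still learning his tastes. They construct an equilibrium when the average valuation $v_0$ is at least $\mh$, the maximum of the inverse type density, and prove uniqueness when $v_0\ge(7/2)\mh$. We characterize the equilibria for every $v_0$. Uniqueness holds as soon as $v_0\ge\mh$, without symmetry or log-concavity of the taste shock. For every log-concave type density this bound is exact: there is a continuum of equilibria when $\mh/2<v_0<\mh$. Existence extends to $v_0=\mh/2$, and the constant $1/2$ cannot be lowered. Below it, a pure-strategy equilibrium can fail to exist even with symmetric log-concave distributions.
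\end{abstract}

\section{Introduction}

A consumer who does not yet know which of two products he will want may pay both sellers for the right to buy later. \citet{BKK}, henceforth BKK, analyze the resulting competition. Each of two Hotelling firms posts a menu of subscription fees and strike prices. The consumer picks a contract at each firm on the basis of a private signal, his type. He then observes a taste shock and decides what to buy.

BKK's main theorem concerns valuable products. Let $v_0$ be the average valuation of the two products and let $g$ be the type density. Write $\ml$ and $\mh$ for the minimum and maximum of $1/g$. If $v_0\ge\mh$, there is an equilibrium in which each strike price is twice its monopoly level and the consumer always buys something. If $v_0\ge(7/2)\mh$, the type density is log-concave, and the shock density is symmetric and log-concave, then this equilibrium is essentially unique. The theorem leaves open whether there are other equilibria between the two bounds, and what happens below the first.

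We address both questions. Theorem~\ref{thm:set} describes the equilibrium set for every $v_0$. In any equilibrium, each strike price lies between its monopoly level and twice that level. The sum of the two strike prices is determined type by type, and the strike prices determine the fees. With a log-concave type density, a candidate of this form is an equilibrium exactly when neither firm gains from imposing a floor on its strike prices for a tail of types.

Theorem~\ref{thm:main} draws the consequences for existence and uniqueness. For a log-concave type density and an arbitrary continuous, positive shock density, they are as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Average valuation & Equilibria\\
\hline
$v_0\ge\mh$ & one, with twice the monopoly strike prices\\
$\mh/2\le v_0<\mh$ and $v_0>\ml$ & a continuum\\
$\ml<v_0<\mh/2$ & possibly none\\
$\ml/2<v_0\le\ml$ and $v_0<\mh$ & a continuum\\
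$v_0\le\ml/2$ & one, with the monopoly strike prices\\
\hline
\end{tabular}
\end{center}
The uniqueness constant therefore falls from $7/2$ to $1$, and the existence constant falls from $1$ to $1/2$. Neither can be improved. In BKK's example of a uniform type on $[-1,1]$, their theorem gives uniqueness for $v_0\ge7$. We find that an equilibrium always exists, and that it is unique if and only if $v_0\ge2$ or $v_0\le1$.

One might expect existence for every $v_0$, as under spot pricing with log-concave tastes. Theorem~\ref{thm:none} shows that this is false. When a firm raises its strike price, the consumer may respond by moving to a much more generous contract at the rival. If he previously went without either product in some states, this move reduces the rents that the firm must leave to its keenest customers. The gain can upset every candidate equilibrium.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:analysis} states the results and explains the arguments. Section~\ref{sec:conclusion} concludes, and Appendix~\ref{sec:proofs} contains the proofs.

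\subsection{Related literature}

The closest paper is BKK. We use their model, their virtual-revenue formula, and their reduction of a firm's problem to the choice of a monotone strike-price rule. Lemmas~\ref{lem:partial} and~\ref{lem:firm} below largely reprove these tools (their Lemmas 2--7) under our weaker assumptions. Several of our deviations adapt those in their Lemmas 8, 9, and 11. The existence claim for $v_0\ge\mh$ is theirs, apart from a tail condition on the shock that we drop. The main new steps are an estimate of the coverage lost through a small price cut, the determination of fees at price jumps, and the analysis of price increases when the market is not strictly covered. The single-firm benchmark is due to \citet{CL}.

The distinction between competitive, kinked, and local-monopoly outcomes is familiar from spot pricing; see \citet{Salop}. \citet{MS} characterize the continuum of kinked equilibria in the Hotelling model. Our multiplicity has the same origin, but here the three regimes can occur together, for different types. Their coexistence is what can destroy equilibrium. \citet{YY} study partial coverage in a static model of competitive nonlinear pricing, and \citet{Ho} studies static competition in menus with multidimensional valuations.

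Our game is one of common agency. The use of the agent's indirect utility to study one principal's problem is standard there; see \citet{MS09} and, for a general treatment, \citet{Feng}. \citet{MSS} characterize the equilibria of an intrinsic common agency game and find many discontinuous ones. In our setting, jumps can occur only where the market is exactly covered. Like BKK, we consider pure strategies. For existence in menu games when randomization is allowed, see \citet{CF}.

\section{Model}\label{sec:model}

The game is that of BKK, with weaker distributional assumptions.

\subsection{Setting}

\paragraph{Environment} Firms $A$ and $B$ produce at zero cost. A consumer with unit demand, free disposal, and quasilinear utility values their products at $v_A(\theta)=v_0-\theta$ and $v_B(\theta)=v_0+\theta$. The constant $v_0$ can be any real number.

\paragraph{Information} The consumer's position is $\theta=\g+\varepsilon$. He privately learns his type $\g$ before contracting and the independent shock $\varepsilon$ afterward. The type has distribution $G$, with a continuous, strictly positive density $g$ on a nondegenerate interval $\G=[\gl,\gh]$. The shock has distribution $F$, with mean zero and a continuous, strictly positive density $f$ on $\mathbb R$. Let
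\[
a=\frac Gg,\qquad b=\frac{1-G}{g},\qquad m=a+b=\frac1g,\qquad \ml=\min_\G m,\qquad \mh=\max_\G m .
\]
If it were alone in the market, firm $A$ would give type $\g$ the strike price $a(\g)$, and firm $B$ would give him $b(\g)$ (BKK, Proposition 1). We maintain one further assumption.

\begin{as}[Monotone hazard rates]\label{as:mhr}
The function $a$ is weakly increasing and the function $b$ is weakly decreasing.
\end{as}

This holds whenever $g$ is log-concave. We make no assumption on the shape of $f$.

\paragraph{Contracting} The firms simultaneously post lower semicontinuous schedules $s_i\colon[0,\infty]\to[0,\infty]$ with $s_i(\infty)=0$. By paying the fee $s_i(p_i)$, the consumer acquires the option to buy product $i$ at the strike price $p_i$. The choice $p_i=\infty$ means no contract. Knowing $\g$, he chooses one strike price at each firm. Knowing $\theta$, he decides which option to exercise, if any.

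\paragraph{Payoffs} We always list firm $A$'s price first. The strike prices $(z,r)$ are worth
\[
W(z,r|\g)=\E\bigl[\max\{0,\,v_A(\theta)-z,\,v_B(\theta)-r\}\bigm|\g\bigr]
\]
to type $\g$. He buys the two products with probabilities
\begin{align*}
Q_A(z,r|\g)&=F(t_A(z,r)-\g), & t_A(z,r)&=\min\{v_0-z,\,(r-z)/2\},\\
Q_B(z,r|\g)&=1-F(t_B(z,r)-\g), & t_B(z,r)&=\max\{r-v_0,\,(r-z)/2\},
\end{align*}
where $Q_i=0$ if firm $i$'s price is infinite. The pair $(z,r)$ is \emph{covered} if $z+r\le2v_0$, which is equivalent to $Q_A+Q_B=1$. Firm $i$'s payoff is the expectation of $s_i(p_i)+p_iQ_i$, with $\infty\cdot0=0$.

\subsection{Equilibrium}

A consumer \emph{best response} assigns to each type a pair $p(\g)=(p_A(\g),p_B(\g))$ that maximizes $W(z,r|\g)-s_A(z)-s_B(r)$, followed by optimal purchases. Revenues do not depend on which best response is used (Lemma~\ref{lem:firm}). An \emph{equilibrium} consists of two schedules and a best response such that neither firm can raise its revenue by changing its schedule. Following BKK, we call two equilibria \emph{equivalent} if all but finitely many types choose the same contracts in both. An equilibrium is \emph{essentially unique} if every equilibrium is equivalent to it.

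\section{Equilibrium analysis}\label{sec:analysis}

\subsection{Equilibrium characterization}

We first describe the candidates. Let $E(\g)$ be the set of pairs $(z,r)$ satisfying
\[
a(\g)\le z\le2a(\g),\qquad b(\g)\le r\le2b(\g),\qquad z+r=\med\{m(\g),\,2v_0,\,2m(\g)\},
\]
where $\med$ denotes the median. If $m(\g)\le v_0$, the only such pair is $(2a(\g),2b(\g))$. If $m(\g)\ge2v_0$, the only one is $(a(\g),b(\g))$. In between, $E(\g)$ is a segment of the line $z+r=2v_0$, along which demand is kinked. The segment is nondegenerate unless $\g$ is an endpoint of $\G$.

\begin{defn}[Admissible path]
A function $p=(p_A,p_B)$ on $\G$ is an \emph{admissible path} if $p_A$ is weakly increasing, $p_B$ is weakly decreasing, and $p(\g)\in E(\g)$ for every $\g$.
\end{defn}

An admissible path is continuous at $\gl$ and $\gh$, and $p_A(\gl)=p_B(\gh)=0$. It can jump only along the line $z+r=2v_0$. Its \emph{completed graph} consists of the triples $(z,r,\g)$ with $(z,r)$ on the segment joining the one-sided limits of $p$ at $\g$, together with the rays
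\[
\{(0,r,\gl):r\ge p_B(\gl)\}\qquad\text{and}\qquad\{(z,0,\gh):z\ge p_A(\gh)\}.
\]
This set is totally ordered, with $z$ and $\g$ weakly rising and $r$ weakly falling along it. For each firm $i$ and each $y>0$, fix a triple in which firm $i$'s price is $y$. There is only one such triple, except for countably many $y$. Let $\hat Q_i(y)$ be the value of $Q_i$ at that triple, and define
\[
s_i^p(x)=\int_x^\infty\hat Q_i(y)\de y .
\]
We call $p$ an \emph{equilibrium path} if the schedules $(s_A^p,s_B^p)$ and the choices $p$, with optimal purchases, form an equilibrium.

Next we define the test that a candidate must pass. Fix a schedule $s_A$. For a type $\g$ who holds the strike price $r$ at firm $B$, let
\[
V(r,\g)=\max_{z\in[0,\infty]}\{W(z,r|\g)-s_A(z)\}.
\]
Let $P(r,\g)$ be the set of maximizers and $\rho(r,\g)$ the smallest of them. Put $D_i(r,\g)=Q_i(\rho(r,\g),r|\g)$. Firm $B$'s \emph{virtual revenue} is
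\[
I(r,\g)=V(r,\g)+(r-b(\g))D_B(r,\g)+b(\g)D_A(r,\g).
\]
An admissible path $p$ \emph{withstands floors} if, with $s_A=s_A^p$,
\begin{equation}\label{eq:floor}
\int_{\gl}^{\hat\g}\bigl[I(\max\{r,p_B(\g)\},\g)-I(p_B(\g),\g)\bigr]\de G(\g)\le0
\quad\text{for all } r\in[0,\infty],\ \hat\g\in\G,
\end{equation}
and the mirror-image condition holds for firm $A$. Here and below, the \emph{mirror image} exchanges the firms and replaces $(\g,\varepsilon)$ with $(-\g,-\varepsilon)$. This operation preserves our assumptions. The left side of \eqref{eq:floor} is what firm $B$ gains by imposing the strike-price floor $r$ on the types below $\hat\g$ and resetting its fees optimally.

\begin{thm}[Equilibrium characterization]\label{thm:set}
Let $v_0$ be arbitrary.
\begin{enumerate}
\item For every equilibrium there is an equilibrium path $p$ such that each interior type $\g$ at which $p$ is continuous chooses, at each firm $i$, the strike price $p_i(\g)$ and pays the fee $s_i^p(p_i(\g))$.
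\item If $g$ is log-concave, then an admissible path is an equilibrium path if and only if it withstands floors.
\end{enumerate}
\end{thm}

One prediction is thus common to all equilibria at all valuations. Outside a countable set of types, the entry of a rival multiplies each strike price by a factor between one and two.

\begin{thm}[Existence and uniqueness]\label{thm:main}\leavevmode
\begin{enumerate}
\item If $v_0\ge\mh$, there is an essentially unique equilibrium. Its path is $(2a,2b)$.
\item If $v_0\le\ml/2$, there is an essentially unique equilibrium. Its path is $(a,b)$.
\item If $\ml/2<v_0<\mh$, there is a continuum of pairwise inequivalent equilibria in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The function $\min\{m,v_0\}$ is $1$-Lipschitz, as it is when $v_0\le\ml$. In this case every admissible path is an equilibrium path.
\item The density $g$ is log-concave and $v_0\ge\mh/2$.
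\end{enumerate}
\end{enumerate}
\end{thm}

The equilibrium in part 1 is equivalent to BKK's. Indeed, the ray at $\gl$ contributes $\E[(v_B-2b(\gl)-(v_A)_+)_+\mid\gl]$ to $s_B^p$, which is the constant in their fee formula. Part 3(b) shows that the bound in part 1 is exact for every log-concave $g$ and every $f$. It also shows, together with the other parts and Theorem~\ref{thm:set}, that for log-concave $g$ an equilibrium in which almost every type is covered exists if and only if $v_0\ge\mh/2$.

For the uniform type on $[-1,1]$, we have $a=1+\g$, $b=1-\g$, and $m=2$. When $1<v_0<2$, the equilibrium paths are exactly the pairs $(p_A,2v_0-p_A)$ with $p_A$ weakly increasing and
\[
\max\{1+\g,\;2v_0-2+2\g\}\le p_A(\g)\le\min\{2+2\g,\;2v_0-1+\g\}.
\]
In particular, symmetric firms can play asymmetric or discontinuous equilibria.

For log-concave $g$, Theorem~\ref{thm:main} gives existence outside the window $\ml<v_0<\mh/2$. This window is empty if $\max g\le2\min g$. Neither of its endpoints can be improved.

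\begin{thm}[Nonexistence]\label{thm:none}
For every $\kappa\in(0,1/2)$ and $\eta>0$, there are symmetric log-concave densities $g$ and $f$ and a valuation $v_0$, with $v_0=\kappa\mh$ and $v_0<(1+\eta)\ml$, for which the game has no equilibrium.
\end{thm}

\subsection{Proof approach: Essential uniqueness}

The main task is to show that $p_B\le2b$. If $p_B>2b$, firm $B$ wants to cut its strike price, provided that the consumer stays covered. But the cut can lead him to take a higher strike price at firm $A$, and firm $A$'s schedule may be very irregular. BKK consider a cut all the way to $2b$. They need a large $v_0$ and a symmetric shock to control the resulting loss of coverage.

We use small cuts instead. Any violation of $p_B\le2b$ must occur on an interval of types who share one strike price, followed by a downward jump. A cut of size $\delta$ on this interval gains an amount of order $\delta$. If coverage is slack at the end of the interval, firm $A$'s optimality implies that no coverage is lost. If coverage is tight, revealed preference shows that a type at distance $x$ from the end goes without a product with probability $O(\delta^2/x)$. The total loss is then $O(\delta^2\log(1/\delta))$. Neither argument restricts $v_0$.

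\subsection{Proof approach: Existence}

Against an admissible path, a firm never gains by lowering a strike price. An increase can pay only if it makes the consumer switch to a contract that the rival designed for a strictly covered type. If there are no such types, every candidate is an equilibrium.

If $g$ is log-concave and $v_0\ge\mh/2$, we can choose the path so that each firm already charges its preferred covered price wherever a switch is possible. This rests on the concavity of $g\circ G^{-1}$. Small perturbations of that path remain equilibria.

If $v_0<\mh/2$, some types are uncovered in every candidate. Firm $B$ gains when such a type switches, because $D_A$ enters its virtual revenue with a positive sign. Monotonicity forces it to raise the strike price for lower types too, which is costly. In the proof of Theorem~\ref{thm:none}, the gain is of larger order than this cost.

\section{Conclusion}\label{sec:conclusion}

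The equilibrium found by BKK is essentially unique throughout the range in which they construct it. With a log-concave type density, uniqueness ends at the boundary of that range, while existence continues until the average valuation has fallen by half. Beyond that point, pure-strategy equilibrium is not guaranteed.

Inside the window $\ml<v_0<\mh/2$, Theorem~\ref{thm:set} gives an exact test for each candidate, but we have no closed-form condition on $(F,G,v_0)$ that is necessary and sufficient for some candidate to pass. We also do not study mixed equilibria or deviations to stochastic mechanisms.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Write $v=v_0$. We omit the argument $\g$ when the type is fixed. Each statement about firm $B$ has a mirror image for firm $A$, which we use freely.

The function $W$ is continuous on $[0,\infty]^2\times\G$. It is convex in each finite argument, with partial derivatives $-Q_A$, $-Q_B$, and $Q_B-Q_A$. For finite $z$, the demand $Q_A(z,r|\g)$ is strictly decreasing in $z$ and $\g$ and weakly increasing in $r$. It is at most $F(v-z-\g)$, with equality if and only if $z+r\ge2v$. Because $F$ has a finite mean, $Q_i$ is integrable in firm $i$'s price, and $p_iQ_i$ is bounded.

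\begin{lem}[Response at the rival]\label{lem:partial}
Fix a schedule $s_A$.
\begin{enumerate}[label=(\alph*)]
\item $V$ is continuous, and $P$ has nonempty values and a closed graph.
\item If $z\in P(r,\g)$, $z'\in P(r',\g')$, and $z'<z$, then
\[
\int_{z'}^z[Q_A(y,r|\g)-Q_A(y,r'|\g')]\de y\le0 .
\]
\item Let $\g<\g'$. If $r'\le r$ or $r'-r<2(\g'-\g)$, then $\max P(r,\g)\le\min P(r',\g')$. Also, $\rho(r,\g)$ is weakly decreasing in $r$.
\item If $r'<r$ and $P(r,\g)$ meets $[2v-r',\infty]$, then $P(r',\g)=P(r,\g)\cap[2v-r',\infty]$.
\item $D_A$ is weakly increasing in $r$. $D_B$ is strictly decreasing in $r$ and, for finite $r$, strictly increasing in $\g$. For $r<r'$ we have $V(r)-V(r')=\int_r^{r'}D_B(y)\de y$. For each $\g$ and almost every $r$, all $z\in P(r,\g)$ give the same value of $Q_B(z,r|\g)$.
\end{enumerate}
\end{lem}

For $c\ge0$, let $J_c(r,\g)=V(r,\g)+(r-c)D_B(r,\g)$. Let $N=1-D_A-D_B$ be the probability of no purchase. Virtual revenue has two useful forms:
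\begin{equation}\label{eq:I}
I=J_b+bD_A=J_{2b}+b-bN .
\end{equation}
By Lemma~\ref{lem:partial}(e), for $r<r'$,
\begin{align}
J_c(r')-J_c(r)&=\int_r^{r'}[D_B(r)-D_B(y)]\de y+(c-r')[D_B(r)-D_B(r')],\label{eq:up}\\
J_c(r)-J_c(r')&=\int_r^{r'}[D_B(y)-D_B(r')]\de y+(r-c)[D_B(r)-D_B(r')],\label{eq:down}
\end{align}
where $r'$ is finite in \eqref{eq:up}. Hence $J_c$ is strictly increasing on $[0,c]$ and strictly decreasing on $[c,\infty]$. The monotonicity of $\rho$ also gives
\begin{equation}\label{eq:sandwich}
Q_B(\rho(r'),y)\le D_B(y)\le Q_B(\rho(r),y)\qquad\text{for }r\le y\le r'.
\end{equation}

A \emph{price rule} is a weakly decreasing function $R\colon\G\to[0,\infty]$. Let $R^{-1}(y)=\inf\{\g:R(\g)\le y\}$, with $\inf\varnothing=\gh$, and define the schedule
\[
\sigma_R(x)=\int_x^\infty D_B(y,R^{-1}(y))\de y .
\]
Given two schedules, let $U(\g)$ be the maximal utility of type $\g$.

\begin{lem}[The firm's problem]\label{lem:firm}
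Fix a schedule $s_A$.
\begin{enumerate}[label=(\alph*)]
\item Let $p$ be a consumer best response to $(s_A,s_B)$. Then $p_A$ is weakly increasing, $p_B$ is weakly decreasing, and $p$ is unique outside a countable set of types. At interior continuity points of $p$, we have $P(p_B(\g),\g)=\{p_A(\g)\}$.
\item Under $s_B=\sigma_R$, the price $R(\g)$ is optimal for each type $\g$, and $U(\gl)=V(\infty,\gl)$. The schedule $\sigma_R$ is unchanged if $\rho(y,R^{-1}(y))$ is replaced by any other selection from $P(y,R^{-1}(y))$.
\item A schedule $s_B$ maximizes firm $B$'s revenue if and only if $U(\gl)=V(\infty,\gl)$ and $p_B$ maximizes $\int I(R(\g),\g)\de G(\g)$ over price rules $R$. In that case $s_B\ge\sigma_{p_B}$, with equality on the closure of $p_B(\G)$.
\end{enumerate}
\end{lem}

\subsection{Proof of Lemma~\ref{lem:partial}}

Part (a) holds because $W$ is continuous on a compact set and $s_A$ is lower semicontinuous with $s_A(\infty)=0$.

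For (b), optimality gives
\[
W(z',r|\g)-W(z,r|\g)\le s_A(z')-s_A(z)\le W(z',r'|\g')-W(z,r'|\g').
\]
Note that equality in (b) implies $z'\in P(r,\g)$.

Under the conditions in (c), we have $t_A(y,r)-\g>t_A(y,r')-\g'$ for every finite $y$. So (b) rules out $z'<z$. If instead $\g=\g'$, $r'<r$, and $\rho(r')<\rho(r)$, then (b) holds with equality. This puts $\rho(r')$ in $P(r,\g)$, contradicting the definition of $\rho(r)$.

For (d), the function $z\mapsto W(z,r')-W(z,r)$ is strictly increasing below $2v-r'$ and constant thereafter. It therefore shares a maximizer with $W(\cdot,r)-s_A$. The maximizers of the sum of these two functions are then their common maximizers.

The monotonicity claims in (e) follow from (c). The function $V(\cdot,\g)$ is convex and is continuous at $\infty$. For each $z\in P(r,\g)$, it has the subgradient $-Q_B(z,r|\g)$ at $r$. This gives the remaining claims.

\subsection{Proof of Lemma~\ref{lem:firm}}

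\paragraph{Part (a)} The price $p_B(\g)$ maximizes $V(\cdot,\g)-s_B$, and $p_A(\g)\in P(p_B(\g),\g)$. For $r<r'$, the difference $V(r,\g)-V(r',\g)$ is strictly increasing in $\g$. So every optimal price at firm $B$ for a higher type is at most every optimal price for a lower type. By Lemma~\ref{lem:partial}(c), the optimal prices at firm $A$ are ordered the opposite way. Sets ordered in this way are singletons with countably many exceptions, and they are singletons wherever a selection is continuous at an interior type.

\paragraph{Part (b)} The schedule $\sigma_R$ is finite, nonnegative, and continuous. Under it, type $\g$'s utility from the price $x$ is
\[
V(\infty,\g)+\int_x^\infty[D_B(y,\g)-D_B(y,R^{-1}(y))]\de y .
\]
The integrand is nonnegative for $y>R(\g)$ and nonpositive for $y<R(\g)$, so $R(\g)$ is optimal. For the same reason, each price $x$ is optimal for type $R^{-1}(x)$. For type $\gl$ the integrand is never positive, so $U(\gl)=V(\infty,\gl)$.

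By Lemma~\ref{lem:partial}(c), the sets $P(y,R^{-1}(y))$ that belong to distinct types are ordered. So only countably many types have such a set that is not a singleton. For each of these types, Lemma~\ref{lem:partial}(e) shows that the selection matters only on a null set of $y$.

\paragraph{Part (c)} The function $U$ is convex and Lipschitz. Almost everywhere, $U'=D_B-D_A$, evaluated at $(p_B(\g),\g)$. Hence $\int U\de G=U(\gl)+\int b\,(D_B-D_A)\de G$. Firm $B$ collects $V-U+p_BD_B$ from almost every type, so its revenue is
\[
\int I(p_B(\g),\g)\de G(\g)-U(\gl).
\]
We always have $U(\gl)\ge V(\infty,\gl)$. By (b), every price rule can be induced with equality. This proves the equivalence.

If $s_B$ is optimal, then $s_B$ and $\sigma_{p_B}$ give the same $U(\gl)$ and the same $U'$, hence the same $U$. So they agree at each chosen price. For any $x$, with $\g=p_B^{-1}(x)$, we have $\sigma_{p_B}(x)=V(x,\g)-U(\g)\le s_B(x)$. Lower semicontinuity extends the equality to the closure of the chosen prices.

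\subsection{Proof of Theorem~\ref{thm:set}}

Let $(\hat s_A,\hat s_B,\hat p)$ be an equilibrium, and let $\C$ be the set of interior types at which $\hat p$ is continuous. Its complement is countable.

\begin{lem}[Strike prices]\label{lem:prices}
We have $\hat p(\g)\in E(\g)$ for every $\g\in\C$.
\end{lem}

Define $p$ by taking right limits of $\hat p$, and the left limit at $\gh$. Since $E$ has a closed graph, $p$ is admissible. Its interior continuity points are the types in $\C$, where it agrees with $\hat p$.

\begin{lem}[Fees]\label{lem:fees}
For each firm $i$, we have $\hat s_i\ge s_i^p$, with equality on the closure of $\hat p_i(\G)$.
\end{lem}

The next lemma applies to any admissible path. Let $\tau(y)$ be the type in the triple that defines $\hat Q_A(y)$; the function $\tau$ is weakly increasing. Let
\[
S(\g)=\{\g'\in[\gl,\g]:m(\g')-\g'\le v-\g\}.
\]
Under $s_A^p$, the consumer's choice at firm $A$ maximizes
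\begin{equation}\label{eq:payoff}
W(z,r|\g)-s_A^p(z)=W(\infty,r|\g)+\int_z^\infty[Q_A(y,r|\g)-\hat Q_A(y)]\de y .
\end{equation}

\begin{lem}[Candidate schedules]\label{lem:candidate}
Let $p$ be admissible. It is a consumer best response to $(s_A^p,s_B^p)$, and $U(\gl)=V(\infty,\gl)$. Against $s_A^p$, the following hold at each interior continuity point $\g$.
\begin{enumerate}[label=(\alph*)]
\item $I(r)\le I(p_B)$ if $r\le p_B$, or if $p_B=2b$, or if $\rho(r)=p_A$.
\item For $0<y<p_A(\g)$, we have $\tau(y)<\g$, and $\hat Q_A(y)\le F(v-y-\g)$ if and only if $\tau(y)\in S(\g)$. If $S(\g)$ is empty, then $\rho(r)=p_A$ for all $r\ge p_B$.
\end{enumerate}
\end{lem}

\paragraph{Part 1} By Lemmas~\ref{lem:prices} and~\ref{lem:fees}, it remains to show that $p$ is an equilibrium path. Fix $\g\in\C$ and $r\ge p_B(\g)$. Under $s_A^p$, Lemma~\ref{lem:partial}(c) gives $P(r,\g)\subset[0,p_A(\g)]$. Suppose that $p_A$ skips an open interval by jumping at some $\g_0<\g$. On this interval, $\hat Q_A(y)=F(v-y-\g_0)>Q_A(y,r|\g)$. So \eqref{eq:payoff} is strictly increasing there, and $P(r,\g)$ avoids the interval. Thus $P(r,\g)$ lies in the closure of $\hat p_A(\G)$. By Lemma~\ref{lem:fees}, the value $I(r,\g)$ is the same under $s_A^p$ as under $\hat s_A$.

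Suppose that some price rule $R$ improves on $p_B$ against $s_A^p$. By Lemma~\ref{lem:candidate}(a), so does $\max\{R,p_B\}$. This rule then improves on $\hat p_B$ against $\hat s_A$, which is impossible. By Lemma~\ref{lem:firm}(c) and its mirror image, $p$ is an equilibrium path.

\paragraph{Part 2} Now let $p$ be any admissible path and $\C$ its set of interior continuity points. A floor defines a price rule, so \eqref{eq:floor} is necessary.

For sufficiency, log-concavity makes $m$ convex, so each $S(\g)$ is an interval. If $m>v$ everywhere, every $S(\g)$ is empty and Lemma~\ref{lem:candidate} completes the proof. Otherwise let $[\g_1,\g_2]=\{m\le v\}$. Say that type $\g$ \emph{switches at} $r$ if $\rho(r,\g)<p_A(\g)$. This requires $r>p_B(\g)$.

Suppose that $\g\in\C$ switches at $r$, and let $z=\rho(r,\g)$. By \eqref{eq:payoff}, some $y\in(z,p_A(\g))$ has $Q_A(y,r|\g)\ge\hat Q_A(y)$. Then $\g'=\tau(y)$ belongs to $S(\g)$ and is below $\g$, so $m(\g')<v$. The triple at $y$ is therefore $(2a(\g'),2b(\g'),\g')$, and the inequality forces $r>2b(\g')$. We conclude that
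\begin{equation}\label{eq:switch}
r>2b(\g),\qquad z<p_A(\g_2),\qquad \tau(y)\in S(\g)\text{ for some }y>z .
\end{equation}

\emph{Claim.} Let $\g\in\C$ and $p_B(\g)\le r<r'$. If $\g\le\g_2$, or if $\g$ switches at $r$, then $I(r')\le I(r)$.

If $\g<\g_1$, then $S(\g)$ is empty and $p_A+p_B\ge2v$. So $D_A$ is constant and $J_b$ is decreasing on $[p_B,\infty]$, which proves the claim. In the other cases, let $z=\rho(r)$. We have $r\ge2b$, and some type in $S(\g)$ is at least $\tau(y)$ for all $y<z$. For $\g\in[\g_1,\g_2]$ this type is $\g$ itself; otherwise use \eqref{eq:switch}.

If $z+r\le2v$, then $I(r')\le J_{2b}(r')+b\le J_{2b}(r)+b=I(r)$.

If $z+r>2v$, we show that $\rho(r')=z$. This is clear if $z=0$. Otherwise, since $z$ is the smallest maximizer, there are $y<z$ arbitrarily near $z$ with $\hat Q_A(y)>Q_A(y,r|\g)=F(v-y-\g)$. For these $y$ we have $\tau(y)\notin S(\g)$. As $S(\g)$ is an interval, $\tau(y)\notin S(\g)$ for every $y\in(0,z)$. So \eqref{eq:payoff} is strictly increasing on $[0,z]$ at the price $r'$, and $\rho(r')=z$. Now $D_A(r')=D_A(r)$ and $J_b(r')\le J_b(r)$, proving the claim.

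Suppose that a price rule $R$ improves on $p_B$. By Lemma~\ref{lem:candidate}(a), we may take $R\ge p_B$. A type in $\C$ can contribute a gain only if it exceeds $\g_2$ and switches at $R(\g)$. Choosing such a type $\hat\g$ at or near the supremum of these types, we obtain
\[
\int_{\gl}^{\hat\g}[I(R(\g),\g)-I(p_B(\g),\g)]\de G(\g)>0 .
\]
Let $r=R(\hat\g)$. Every type $\g\in(\g_2,\hat\g)$ switches at $r$, because $\rho(r,\g)\le\rho(r,\hat\g)<p_A(\g_2)$ by \eqref{eq:switch}. For $\g<\hat\g$ we have $R(\g)\ge\max\{r,p_B(\g)\}$. The claim now gives $I(\max\{r,p_B(\g)\},\g)\ge I(R(\g),\g)$ for all such $\g\in\C$. So \eqref{eq:floor} fails.

\subsection{Proof of Lemma~\ref{lem:prices}}

By Lemma~\ref{lem:firm}(c), no price rule improves on $\hat p_B$ against $\hat s_A$. Each modification of $\hat p_B$ below is a price rule.

\paragraph{Step 1: $\hat p_B\ge b$ on $\C$} By \eqref{eq:I}, $I$ is strictly increasing on $[0,b]$. If the bound failed at a point of $\C$, it would fail on an interval, and $\max\{\hat p_B,b\}$ would be an improvement.

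\paragraph{Step 2: If $\g_0\in\C$ and $\hat p_A(\g_0)+\hat p_B(\g_0)>2v$, then $\hat p_B(\g_0)=b(\g_0)$} Otherwise $c=\max\{b(\g_0),2v-\hat p_A(\g_0)\}$ is below $\hat p_B(\g_0)$. Replace $\hat p_B$ with $\min\{\hat p_B,c\}$ on $[\g_0,\gh]$. This affects an interval of types. Each affected $\g\in\C$ has $\hat p_A(\g)+c\ge2v$ and $c\ge b(\g)$. By Lemma~\ref{lem:partial}(d), he keeps his price at firm $A$, so $D_A$ is unchanged. Since $J_b$ strictly rises, this is an improvement.

\paragraph{Step 3: If $\g_0\in\C$ and $\hat p_A(\g_0)+\hat p_B(\g_0)<2v$, then $\hat p_B(\g_0)\ge2b(\g_0)$} Otherwise $c=\min\{2b(\g_0),2v-\hat p_A(\g_0)\}$ is above $\hat p_B(\g_0)$. Replace $\hat p_B$ with $\max\{\hat p_B,c\}$ on $[\gl,\g_0]$. Each affected type has $\rho(c,\g)\le\hat p_A(\g)\le2v-c$ and $c\le2b(\g)$. So $N=0$ and $J_{2b}$ strictly rises, which is again an improvement.

\paragraph{Step 4: $\hat p_B\le2b$ on $\C$} Suppose that $c=\hat p_B(\g_0)>2b(\g_0)$ for some $\g_0\in\C$. Fix an interior type $\g_1<\g_0$ with $2b(\g_1)<c$.

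\emph{The price is locally constant.} Take any $\g'\in\C$ with $\g'>\g_1$ and $r=\hat p_B(\g')>2b(\g_1)$. By Step 2, $\hat p_A(\g')+r\le2v$. For $\g\in(\g_1,\g')$ we have $\rho(r,\g)\le\hat p_A(\g')$, so $N(r,\g)=0$. Replacing $\hat p_B$ with $r$ on this interval strictly raises $I$ wherever $\hat p_B>r$. Hence $\hat p_B=r$ on $(\g_1,\g']$.

Let $\g^*=\sup\{\g:\hat p_B(\g)=c\}$ and $\alpha=\hat p_A(\g^*-)$. The previous paragraph shows that $c$ is finite, that $\hat p_B=c$ on $(\g_1,\g^*)$, and that $\alpha+c\le2v$. If $\g^*<\gh$, it also shows that $\hat p_B(\g^*+)\le2b(\g_1)$, since otherwise the constant stretch would extend past $\g^*$.

\emph{The case $\g^*=\gh$.} For $\g\in\C$ near $\gh$, equations \eqref{eq:I}, \eqref{eq:down}, and \eqref{eq:sandwich} give
\[
I(2b)-I(c)\ge\int_{2b}^c[Q_B(\hat p_A,y)-Q_B(\hat p_A,c)]\de y-b .
\]
As $\g\to\gh$, we have $b\to0$ and $\hat p_A\to\alpha$, so the right side has a positive limit. Replacing $c$ with $2b$ near $\gh$ is an improvement.

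Assume from now on that $\g^*<\gh$. For small $\delta>0$, replace $\hat p_B$ with $c-\delta$ on $(\g_1,\g^*]$. By \eqref{eq:down} and \eqref{eq:sandwich}, for $\g\in\C\cap(\g_1,\g^*)$,
\[
J_{2b}(c-\delta)-J_{2b}(c)\ge(c-\delta-2b(\g_1))\,[Q_B(\hat p_A,c-\delta)-Q_B(\hat p_A,c)]\ge k\delta .
\]
The constant $k>0$ does not depend on $\g$ or $\delta$, because $f$ is bounded away from zero on compact sets. By \eqref{eq:I}, we have an improvement once we show that
\begin{equation}\label{eq:small}
\int_{\g_1}^{\g^*}N(c-\delta,\g)\de\g=o(\delta).
\end{equation}

\emph{The case $\alpha+c<2v$.} The mirror image of Step 3 gives $\alpha\ge2a(\g^*)$. We first show that $\hat p_A(\g^*+)=\alpha$. If not, pick $z$ strictly between $\alpha$ and $\hat p_A(\g^*+)$ with $z+c\le2v$. Let firm $A$ replace $\hat p_A$ with $z$ on an interval $[\g^*,\g^*+\eta)$ so short that $2a\le z$ on it. Types just below $\g^*$ hold a price below $z$ at firm $A$ and choose $c$ at firm $B$. By the mirror image of Lemma~\ref{lem:partial}(c), the affected types choose a price of at most $c$ at firm $B$. They are thus covered, and their price at firm $A$ has moved closer to $2a$ from above. By the mirror image of \eqref{eq:I}, firm $A$ gains, a contradiction.

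So $\hat p_A(\g^*+)=\alpha$. Types above $\g^*$ hold prices below $c-\delta$ at firm $B$. Lemma~\ref{lem:partial}(c) therefore gives $\rho(c-\delta,\g)\le\alpha$ for $\g<\g^*$. The integral in \eqref{eq:small} is zero.

\emph{The case $\alpha+c=2v$.} By Lemma~\ref{lem:partial}(a), $\alpha\in P(c,\g^*)$. Fix $\g\in(\g_1,\g^*)$ with $N(c-\delta,\g)>0$, and let $z=\rho(c-\delta,\g)$. Then $z>\alpha+\delta$, so Lemma~\ref{lem:partial}(c) gives $\g^*-\g\le\delta/2$. By Lemma~\ref{lem:partial}(b),
\[
\int_\alpha^z[Q_A(y,c-\delta|\g)-F(v-y-\g^*)]\de y\le0 .
\]
For $y\ge\alpha+\delta$ we have $Q_A(y,c-\delta|\g)=F(v-y-\g)$. For $y\in[\alpha,\alpha+\delta]$ these two quantities differ by at most $K\delta$, where $K$ bounds $f$ on a fixed compact set. Therefore
\begin{align*}
K\delta^2&\ge\int_\alpha^z[F(v-y-\g)-F(v-y-\g^*)]\de y\\
&=\int_\g^{\g^*}[F(v-\alpha-\xi)-F(v-z-\xi)]\de\xi\\
&\ge(\g^*-\g)\,[F(v-\alpha-\delta-\g)-F(v-z-\g)]\\
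&=(\g^*-\g)\,N(c-\delta,\g).
\end{align*}
The integral in \eqref{eq:small} is at most $\int_0^{\delta/2}\min\{1,K\delta^2/x\}\de x=O(\delta^2\log(1/\delta))$. This completes Step 4.

\paragraph{Conclusion} Steps 1--4 and their mirror images give $a\le\hat p_A\le2a$ and $b\le\hat p_B\le2b$ on $\C$. The sum $\hat p_A+\hat p_B$ equals $m$ if it exceeds $2v$, and it equals $2m$ if it is below $2v$. In every case it equals $\med\{m,2v,2m\}$.

\subsection{Proof of Lemma~\ref{lem:fees}}

By Lemma~\ref{lem:firm}(c), it suffices to show that $\sigma_{\hat p_B}=s_B^p$, where $\sigma_{\hat p_B}$ is computed against $\hat s_A$. For almost every $y$, the triple defining $\hat Q_B(y)$ has type $\hat p_B^{-1}(y)$. By Lemma~\ref{lem:firm}(b), it is then enough to prove the following. For each triple $(z,y,\g)$ of the completed graph with $y>0$, some $z'\in P(y,\g)$ has $Q_B(z',y|\g)=Q_B(z,y|\g)$.

If $\g\in\C$, take $z'=z$. On the ray at $\gl$ we can take $z'=z=0$, because $0\in P(p_B(\gl),\gl)$ by Lemma~\ref{lem:partial}(a), and $\rho$ is weakly decreasing in the price.

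Finally, suppose that $p$ jumps at $\g_0$ from $(z^-,r^-)$ to $(z^+,r^+)$. Both pairs sum to $2v$, and $r^+<r^-\le2b(\g_0)$. Let $z^*=\max P(r^-,\g_0)$. By Lemma~\ref{lem:partial}(a) and (c), $z^-\le z^*\le z^+$. We claim that $z^*=z^+$.

Otherwise let $r=2v-z^*\in(r^+,r^-]$. By Lemma~\ref{lem:partial}(d), $\max P(r,\g_0)=z^*$. The closed graph of $P$ then implies that $N(r,\g)\to0$ as $\g\downarrow\g_0$. For $\g\in\C$ just above $\g_0$, equations \eqref{eq:I}, \eqref{eq:up}, and \eqref{eq:sandwich} give
\[
I(r)-I(p_B)\ge\int_{p_B}^r[Q_B(p_A,p_B)-Q_B(p_A,y)]\de y-(r-2b)_+-bN(r).
\]
As $\g\downarrow\g_0$, the integral has a positive limit and the other two terms vanish. Replacing $\hat p_B$ with $r$ on a short interval $[\g_0,\g_0+\eta)$ is an improvement, a contradiction.

So $z^+\in P(r^-,\g_0)$. By Lemma~\ref{lem:partial}(d), $z^+\in P(y,\g_0)$ for every $y\in[r^+,r^-]$. We take $z'=z^+$, since $Q_B(z^+,y|\g_0)=1-F(y-v-\g_0)=Q_B(2v-y,y|\g_0)$.

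\subsection{Proof of Lemma~\ref{lem:candidate}}

Let $(z,r,\g)$ lie on the completed graph. Because the graph is ordered, the integrand in \eqref{eq:payoff} is nonnegative for $y>z$ and nonpositive for $y<z$. So $z\in P(r,\g)$. By Lemma~\ref{lem:firm}(b), it follows that $s_B^p=\sigma_{p_B}$, that $p$ is a best response, and that $U(\gl)=V(\infty,\gl)$.

For (a), recall that $\rho(p_B)=p_A$ at interior continuity points. Suppose first that $p_A+p_B\le2v$. Then $I(p_B)=J_{2b}(p_B)+b$, while $I(r)\le J_{2b}(r)+b$ for every $r$. Since $p_B\le2b$, this settles the cases $r\le p_B$ and $p_B=2b$. If instead $p_A+p_B>2v$, then $p_B=b<2b$, and $I$ is increasing on $[0,b]$.

The remaining case is $r>p_B$, $p_B<2b$, and $\rho(r)=p_A$. Here $p_A+p_B\ge2v$, so $D_A(r)=D_A(p_B)$. Also $J_b(r)\le J_b(p_B)$, since $p_B\ge b$.

For (b), continuity at $\g$ gives $\g'=\tau(y)<\g$. The prices in the triple belong to $E(\g')$, so
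\[
\hat Q_A(y)=F(\min\{m(\g'),v\}-y-\g').
\]
This is at most $F(v-y-\g)$ exactly when $\g'\in S(\g)$. If $S(\g)$ is empty, then \eqref{eq:payoff} is strictly increasing on $[0,p_A]$ for every $r$. Finally, $\rho(r)\le p_A$ for $r\ge p_B$.

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:firm}(c) and~\ref{lem:candidate}, an admissible path is an equilibrium path if $p_B(\g)$ maximizes $I(\cdot,\g)$ at each interior continuity point, and likewise for firm $A$. This is so at $\g$ whenever $p_B(\g)=2b(\g)$ or $S(\g)$ is empty.

\paragraph{Parts 1 and 2} If $v\ge\mh$, the only admissible path is $(2a,2b)$. If $v\le\ml/2$, the only one is $(a,b)$, and every $S(\g)$ is empty. In both cases the path is an equilibrium path and is continuous. By Theorem~\ref{thm:set}, every interior type chooses the same contracts in every equilibrium.

\paragraph{Part 3(a)} If $m(\g)\le v$, then $p_B(\g)=2b(\g)$. If $m(\g)>v$, then $S(\g)$ is empty. Indeed, any $\g'\in S(\g)$ has $m(\g')<v$, so $m(\g'')=v$ for some $\g''\in(\g',\g)$. The Lipschitz condition gives $v-m(\g')\le\g''-\g'<\g-\g'$, a contradiction. So every admissible path is an equilibrium path.

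The paths
\begin{gather*}
\bigl(\med\{a,2v-2b,2a\},\ \med\{b,2v-a,2b\}\bigr),\\
\bigl(\med\{a,2v-b,2a\},\ \med\{b,2v-2a,2b\}\bigr)
\end{gather*}
are admissible, and so are their convex combinations. They differ at every interior type with $v<m<2v$. Such types form a nonempty open set, because $\ml/2<v<\mh$.

\paragraph{Part 3(b)} By part 3(a), we may assume that $v>\ml$. Let $[\g_1,\g_2]=\{m\le v\}$. Since $v<\mh$, we may assume that $\g_2<\gh$, passing to the mirror image if necessary.

We first show that $a+2b\le2v$ on $[\g_2,\gh]$. With $u=G(\g)$, this inequality reads $2-u\le2v\,g(G^{-1}(u))$. The right side is concave in $u$, because the derivative of $g\circ G^{-1}$ is $(\log g)'\circ G^{-1}$. The inequality holds at $\g_2$, where $m=v$, and at $\gh$, where $m\le2v$. So it holds in between. In the same way, $2a+b\le2v$ for $\g<\g_1$.

For $\eta>0$, let $r^\eta(\g)=\max\{2b(\g)-\eta(\g-\g_2),\,b(\g),\,2v-2a(\g)\}$, and define
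\[
p=\begin{cases}(2a,\,2v-2a)&\text{if }\g<\g_1,\\ (2a,\,2b)&\text{if }\g_1\le\g\le\g_2,\\ (2v-r^\eta,\,r^\eta)&\text{if }\g>\g_2.\end{cases}
\]
By the inequalities just proved, this path is admissible. It is also continuous. At any fixed interior type above $\g_2$, we have $\max\{b,2v-2a\}<2b$. So distinct small values of $\eta$ give inequivalent paths.

Firm $A$'s choice is pointwise optimal: $p_A=2a$ for $\g\le\g_2$, and the mirror image of $S(\g)$ is empty for $\g>\g_2$. Firm $B$'s choice is pointwise optimal for $\g\le\g_2$ for the same reasons.

Now fix an interior type $\g>\g_2$. Put $d=\g-\g_2$ and $\ell=2b-p_B$, so that $0\le\ell\le\eta d$. Let $\Phi(u)=F(2b-v-\g+u)$. Choose constants $0<\underline f\le\bar f$, independent of $\g$, that bound $\Phi'$ for $|u|\le\mh+2(\gh-\gl)$. By Lemma~\ref{lem:candidate}(a), we need only consider prices $r$ with $z=\rho(r)<p_A$.

Write a price at firm $A$ as $y=2v-2b-u$, so that $p_A$ corresponds to $u=-\ell$. Then
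\[
Q_A(y,r|\g)\le\Phi(u),\qquad Q_A(y,2b|\g)=\Phi(\min\{u,u/2\}).
\]
For $0<y<p_A$, let $\g'=\tau(y)<\g$. If $m(\g')\ge v$, then $\hat Q_A(y)>\Phi(u)$. Otherwise $\g'<\g_2$ and $p_B(\g')\ge2b(\g)$, so $\hat Q_A(y)>\Phi(u/2+d)$. In both cases,
\[
\hat Q_A(y)>\Phi(\min\{u,\,u/2+d\})\ge Q_A(y,2b|\g).
\]
In particular, $\hat Q_A(y)>Q_A(y,r|\g)$ for $u\le2d$. By \eqref{eq:payoff}, $z\le2v-2b-2d$.

Let $Y(x)=W(x,2b|\g)-s_A^p(x)$. The last two displays give
\[
Y(p_A)-Y(z)=\int_z^{p_A}[\hat Q_A(y)-Q_A(y,2b|\g)]\de y\ge\int_0^{2d}[\Phi(u)-\Phi(u/2)]\de u\ge\underline f d^2 .
\]
Convexity of $W$ in firm $B$'s price gives $I(r)\le J_{2b}(r)+b\le Y(z)+b$. On the other hand, since $p_A+p_B=2v$,
\[
I(p_B)=Y(p_A)+b-\int_{-\ell}^0[\Phi(u)-\Phi(-\ell)]\de u\ge Y(p_A)+b-\bar f\ell^2/2 .
\]
So $I(r)\le I(p_B)$ whenever $\eta^2\le2\underline f/\bar f$. Every such $\eta$ yields an equilibrium path.

\subsection{Proof of Theorem~\ref{thm:none}}

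\paragraph{The environment} Fix $\kappa$. For large $n$, let
\[
M=n^5,\qquad v=M+n^3,\qquad T=\log\frac{v}{\kappa M},\qquad \beta=1-e^{-T},\qquad L=\frac M2-\beta .
\]
Let $g(\g)=M^{-1}e^{-(|\g|-L)_+}$ on $\G=[-L-T,L+T]$. This is a symmetric log-concave density with $\ml=M$ and $\mh=v/\kappa$. Note that $v/\ml\to1$ and $T\to\log(1/\kappa)$ as $n\to\infty$.

Let $f$ equal a constant $\phi$ on a symmetric interval, with exponential tails outside it. Choose the interval to contain $t_i(z,r)-\g$ for both firms, all types, and all $z,r\in[0,2\mh]$. Then $f$ is symmetric and log-concave, and $F$ is affine wherever we evaluate it below.

By Theorem~\ref{thm:set}, it suffices to show that, for large $n$, every admissible path $p$ violates \eqref{eq:floor}. All estimates below are uniform over paths and concern continuity points of $p$.

Write $\g=L+\xi$, and put
\[
z_0=2M-2\beta,\qquad \xi_u=\log(2v/M),\qquad t=1/(2\sqrt n).
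\]
For large $n$ we have $\xi_u+t<T$. For $-n\le\xi\le0$, the path is $p=(z_0+2\xi,\,2\beta-2\xi)$. For $\xi\ge0$, we have $m=Me^\xi$ and $b=1-e^{\xi-T}<1$, so $p_B<2$. For $\xi\le\xi_u$ we have $p_A\le2v$, and for $\xi\ge\xi_u$ we have $p=(a,b)$.

Consider the floor $r=n$ with $\hat\g=L+\xi_u+t$. It affects only types with $\xi>-n/2$.

\paragraph{The consumer's response} Comparing an affected type with type $L-n/2$ in Lemma~\ref{lem:partial}(c) gives $\rho(n,\g)\ge z_0-n$. Let $C=2T+4$. We claim that
\begin{equation}\label{eq:response}
\rho(C,\g)\le z_0\quad\text{for }0<\xi\le\xi_u,\qquad \rho(n,\g)\le z_0\quad\text{for }\xi_u<\xi\le\xi_u+t .
\end{equation}
Let $r=C$ in the first case and $r=n$ in the second. For $y\in(z_0,p_A(\g))$, the triple $(y,r',\g')$ defining $\hat Q_A(y)$ has $L\le\g'<\g$ and $r'\le2$. Thus
\[
\Delta(y):=\frac{Q_A(y,r|\g)-\hat Q_A(y)}{\phi}=t_A(y,r)-t_A(y,r')-(\g-\g')
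\]
satisfies
\[
\Delta(y)\ge\begin{cases}r/2-1-T\ge1&\text{if }y\le2v-r,\\ -T&\text{if }2v-r<y\le2v,\\ -t&\text{if }y>2v.\end{cases}
\]
The last bound holds because $y>2v$ implies $\g'\ge L+\xi_u$. The interval $(z_0,2v-r]$ has length at least $2n^3-r$. The third range is empty if $\xi\le\xi_u$, and otherwise has length at most $2v(e^t-1)$.

It follows that $\int_{z_0}^z\Delta>0$ for every $z\in(z_0,p_A(\g)]$. This is clear for $z\le2v-r$. For larger $z$, the integral is at least $2n^3-C-TC>0$ in the first case. In the second case it is at least
\[
(2n^3-n)(n/2-1-T)-Tn-2vt(e^t-1)=(1/2+o(1))\,n^4>0 .
\]
By \eqref{eq:payoff}, the consumer prefers $z_0$ to every such $z$. Since $\rho(r,\g)\le p_A(\g)$, this proves \eqref{eq:response}.

\paragraph{The loss} We use the form $I=J_b+bD_A$. For an affected type, $\rho(n)\ge z_0-n$ gives $t_B(\rho(n),n)\le n+1-M$. At any price $y$ we have $t_B(\rho(y),y)\ge-v$, and this improves to $-M$ if $\rho(y)\le z_0$. So for $y\in[p_B,n]$,
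\[
D_B(y)-D_B(n)\le\begin{cases}\phi\,(n+1)&\text{if }\rho(y)\le z_0,\\ \phi\,(n^3+n+1)&\text{in any case.}\end{cases}
\]
The first bound applies to all $y\ge p_B$ if $\xi\le0$. By \eqref{eq:response}, it applies to all $y\ge C$ if $0<\xi\le\xi_u$. Equation \eqref{eq:down} now yields
\[
J_b(p_B)-J_b(n)=\begin{cases}O(\phi n^2)&\text{for affected types with }-n/2<\xi\le0,\\ O(\phi n^3)&\text{for }0<\xi\le\xi_u,\\ O(\phi n^4)&\text{for }\xi_u<\xi\le\xi_u+t.\end{cases}
\]
These ranges have lengths $n/2$, $O(1)$, and $t$, and $g\le1/M$. The total loss is $O(\phi n^{7/2}/M)$.

\paragraph{The gain} The term $bD_A$ weakly rises for every affected type. For $\xi_u<\xi\le\xi_u+t$, equation \eqref{eq:response} gives $t_A(\rho(n),n)\ge(n-z_0)/2\ge-v$, whereas $t_A(p_A,p_B)=v-a$. Since $a\ge2ve^{\xi-\xi_u}-1$,
\[
D_A(n)-D_A(p_B)\ge\phi\,(a-2v)\ge\phi\,\bigl(2v(\xi-\xi_u)-1\bigr).
\]
On this range, $bg=(e^{-\xi}-e^{-T})/M=(1/2-\kappa+o(1))/M$. The total gain is therefore at least
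\[
\bigl(1/2-\kappa-o(1)\bigr)\,\frac{\phi\,(vt^2-t)}{M}=\Bigl(\frac{1-2\kappa}{8}-o(1)\Bigr)\frac{\phi\,n^4}{M}.
\]
For large $n$, the gain exceeds the loss. Hence no admissible path withstands floors, and the game has no equilibrium.

\end{document}
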